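\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{problem}{Problem}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\RR}{\mathcal{R}}

\title{Triangle tiling billiards and their trajectories:\\ a short proof of the classification by colouring vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}\textbf{Abstract.}\end{center}
\noindent
A trajectory of a triangle tiling billiard is closed with period $4n+2$, or drift-periodic, or confined to a strip with a Sturmian code, unless it passes through circumcenters and the tile is given by a point of the Rauzy gasket. In that last case it lies in no strip. This classification was stated by Hubert and Paris-Romaskevich and completed by Paris-Romaskevich. We give a short self-contained proof, valid for every point of the gasket. We colour the vertices of the tiling black and white so that the trajectory becomes the boundary of a cluster. A finite cluster is symmetric under the point reflection that exchanges its two extreme vertices, and this gives the periods. Everything else follows from one contraction of edges.

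\section{Introduction.}

\subsection{The four kinds of trajectories: background and main result.}

Let $\Delta$ be a triangle with angles $\alpha,\beta,\gamma$ and opposite sides $a,b,c$. Three families of equally spaced parallel lines cut the plane into translates of $\Delta$ and of $-\Delta$. A ray of light travels straight inside each tile. On reaching a side, it enters the next tile along the mirror image, in that side, of the segment by which it arrived. This is the \emph{triangle tiling billiard} of \cite{DDRSL}. Trajectories are followed in both directions of time and are assumed to miss the vertices. The \emph{code} of a trajectory is the bi-infinite word in $a,b,c$ that lists the sides it crosses.

A trajectory is \emph{drift-periodic} if some nonzero translation preserves it. One that is neither closed nor drift-periodic \emph{escapes linearly} if it lies in a strip, and \emph{escapes non-linearly} otherwise. The \emph{period} of a closed trajectory is the number of tiles it crosses. A \emph{Sturmian sequence} is the itinerary of an orbit of an irrational rotation, viewed as an exchange of two half-open intervals.

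The \emph{Rauzy gasket} \cite{AS} is taken as in \cite{HPR}. It consists of the positive triples with sum $1$ on which the operation ``subtract from one coordinate the sum of the other two'' can be repeated forever with all coordinates remaining positive. Let $\RR$ be the set of triangles for which $(1-\frac{2\alpha}{\pi},1-\frac{2\beta}{\pi},1-\frac{2\gamma}{\pi})$ is in the gasket. Let $\CC$ be the set of trajectories whose segments, extended to lines, contain the circumcenters of their tiles.

\begin{theorem}[\cite{HPR,PR}]\label{thm:main}
Every trajectory $\delta$ in the tiling by $\Delta$ satisfies exactly one of the following.
\begin{itemize}
\item[1.] It is closed, and $(\delta,\Delta)\notin\CC\times\RR$. Its period is $4n+2$ for some $n\ge1$, and it stays closed under small changes of $\Delta$ and of the initial condition.
\item[2.] It is drift-periodic, $\alpha,\beta,\gamma$ are linearly dependent over $\Q$, and $\Delta\notin\RR$.
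\item[3.] It escapes linearly, and $\Delta\notin\RR$. Its code is a concatenation of two finite words in the order given by a Sturmian sequence.
\item[4.] It escapes non-linearly, $\Delta$ is acute, and $(\delta,\Delta)\in\CC\times\RR$.
\end{itemize}
\end{theorem}

Baird-Smith, Davis, Fromm and Iyer \cite{BDFI} discovered that the tiling folds into a disc, and used this to reduce the billiard to an interval exchange with flips. Hubert and Paris-Romaskevich \cite{HPR} stated Theorem~\ref{thm:main}. Their argument rests on a computer study of Rauzy graphs, and it gives non-linear escape on $\CC\times\RR$ only for uniquely ergodic parameters. The simplest earlier proof we know is that of Paris-Romaskevich \cite{PR}, which removes this restriction and repairs a gap concerning the periods. It renormalizes the interval exchanges with flips by the fully subtractive algorithm. For non-linear escape it also develops a theory of foliations by trajectories, studies their singular leaves, and proves that closed trajectories enclose trees.

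The proof below needs no interval exchanges with flips, foliations, tree theorem, minimality or ergodic theory. It uses folding only to colour the vertices. The periods then come from a point reflection, with no induction at all. For the other trajectories we contract some edges of the black graph. This writes a cluster as a smaller cluster plus a sum of two-point sets, and both linear and non-linear escape can be read from that formula.

Several ingredients are borrowed. Lemma~\ref{lem:fold} restates the folding of \cite{BDFI}. On parameters, our contraction is the fully subtractive algorithm, as is the renormalization of \cite{PR}. Our graphs are projections of arithmetic discrete planes, whose connectedness is known to be governed by that algorithm \cite{JT,DJT}; see also Meester's percolation model \cite{M}. The sums of two-point sets appear in that setting in \cite{BJJP} and in \cite{DV}, where they are built by central symmetries. Graphs of the same kind are the leaves of the band complexes used in Novikov's problem \cite{DS}. The quadratic form in paragraph~\ref{ss:nonlinear} is the one with which Dynnikov, Hubert and Skripchenko \cite[Section 2]{DHS} prove rational independence on the gasket. Our contribution is to treat the billiard through these clusters, with the arguments of Section~\ref{sec:orbits}. No result of the cited papers is assumed.

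\subsection{Plan of the paper.}

Section~\ref{sec:colour} turns a trajectory into a walk around a graph. Section~\ref{sec:contr} describes the contraction and relates it to the gasket. In Section~\ref{sec:orbits}, Theorem~\ref{thm:main} is assembled from Propositions~\ref{prop:closed}, \ref{prop:linear} and~\ref{prop:nonlinear}. Section~\ref{sec:persp} contains a by-product and a question.

\section{Trajectories as boundaries of clusters.}\label{sec:colour}

\subsection{Folding and colouring.}

Let $e_1,e_2,e_3$ be the sides $a,b,c$ of $\Delta$, viewed as vectors with sum zero. We may assume that they run counterclockwise. They generate the lattice $\Lambda$ of vertices. Put $(l_1,l_2,l_3)=(\alpha,\beta,\gamma)/\pi$. A \emph{height function} is a map $h:\Lambda\to[0,1)$ with
\begin{equation}\label{eq:height}
h(v+e_i)\equiv h(v)+l_i \pmod 1\qquad (v\in\Lambda,\ i=1,2,3).
\end{equation}
Since $l_1+l_2+l_3=1$, such a map exists, and it is unique up to adding a constant modulo~$1$. Given $\tau\in(0,1)$, call $v$ \emph{black} if $h(v)<\tau$ and \emph{white} otherwise. Replacing $(h,\tau)$ by $(h-\tau \bmod 1,\,1-\tau)$ exchanges the colours. The \emph{vertices along} a trajectory are the ends of the sides it crosses.

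\begin{lemma}\label{lem:fold}
For every trajectory $\delta$ one can choose $h$ and $\tau$ so that the following holds.
\begin{itemize}
\item[1.] Each tile crossed by $\delta$ contains just one segment of $\delta$, which separates its black vertices from its white ones. No vertex of such a tile has height $0$ or $\tau$.
\item[2.] $\delta\in\CC$ if and only if $\tau=\frac12$.
\item[3.] A non-closed $\delta$ is drift-periodic if and only if $h$ takes finitely many values on the black vertices along it. In that case $\alpha,\beta,\gamma$ are linearly dependent over $\Q$.
\end{itemize}
\end{lemma}

\begin{proof}
Scale $\Delta$ to have circumradius $1$, and put $f(v)=\exp(2\pi\mathrm{i}\,h(v))$. The points $f(v)$ and $f(v+e_i)$ are at distance $2\sin\pi l_i=|e_i|$. So $f$ extends to a map from the plane to the unit disc that is isometric on each tile. The two tiles on the side $[v,v+e_i]$ have third vertices $v+e_i+e_j$, $j\neq i$. Since $l_i+l_j<1$, both are sent to the counterclockwise arc from $f(v+e_i)$ to $f(v)$. Thus $f$ folds the plane along every side, and it maps $\delta$ into a single line $L$.

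Choose the constant in $h$, and the number $\tau$, so that $L$ meets the circle at $1$ and $\exp(2\pi\mathrm{i}\tau)$. A segment of $\delta$ in a tile $T$ is the whole of $T\cap f^{-1}(L)$, and it contains no vertex. This gives 1. The circumcircle of $T$ corresponds to the unit circle, which gives 2.

For $t\in\Lambda$, the class $\phi(t)=h(v+t)-h(v)\in\R/\Z$ does not depend on $v$, and $f(\cdot+t)=\exp(2\pi\mathrm{i}\,\phi(t))f$. So the lines carrying $\delta$ in two tiles $T$ and $T+t$ make an angle $\pm2\pi\phi(t)$. A drift-periodic trajectory has finitely many directions, hence finitely many heights along it. Conversely, if there are finitely many heights, then $\delta$ crosses two tiles $T$ and $T+t$ with $t\ne0$ and $\phi(t)=0$. Then $\delta+t$ shares a segment with $\delta$, so $\delta+t=\delta$. Writing $t=pe_1+qe_2$ gives the nontrivial relation $p\alpha+q\beta\in\Z\,(\alpha+\beta+\gamma)$.
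\end{proof}

By 1, the black vertices along $\delta$ all lie on one side of it and the white ones on the other. Moreover $\delta$ is a simple curve, which either closes up or tends to infinity in both directions.

\subsection{The black graph and its boundary walks.}

We shall keep $h$ fixed and vary the other data.

\begin{definition}[\textbf{\emph{Systems and their graphs}}]
A \emph{system} $S=(e_1,e_2,e_3;\,l_1,l_2,l_3;\,\tau)$ consists of vectors $e_i\in\Lambda$ and numbers $l_i\geq0$ satisfying \eqref{eq:height}, and a number $\tau<1$. Its graph $G(S)$ has as vertices the $v\in\Lambda$ with $h(v)<\tau$. It has an edge of \emph{type} $i$ from $v$ to $v+e_i$ whenever $h(v)+l_i<\tau$. Following such an edge forwards or backwards is the \emph{step} $+i$ or $-i$.
\end{definition}

The step $\pm i$ changes the height by $\pm l_i$. At a vertex $v$, the step $+i$ is available when $h(v)<\tau-l_i$, and the step $-i$ when $h(v)\ge l_i$. Order the six steps cyclically:
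\begin{equation}\label{eq:order}
+1,\ -3,\ +2,\ -1,\ +3,\ -2 .
\end{equation}
This order is unchanged by a cyclic relabelling of the indices and by reversing all signs. Write $S_0$ for the system given by the tiling. For $S_0$, \eqref{eq:order} is the counterclockwise order of the sides at a vertex.

\begin{definition}[\textbf{\emph{Boundary walks and local rules}}]
A \emph{boundary walk} is a bi-infinite walk in $G(S)$ in which each step $d$ is followed by the first available step after $-d$ in \eqref{eq:order}. It is determined, forwards and backwards, by any one of its directed edges. We call it \emph{open} if it visits infinitely many vertices.

A \emph{local rule} transforms a bi-infinite word by replacing each letter $d$, followed by $d'$, with a nonempty word that depends only on $(d,d')$ and whose first letter depends only on $d$.
\end{definition}

\begin{lemma}\label{lem:walk}
The black vertices along a non-closed trajectory $\delta$ are the vertices of an open boundary walk $W$ of $G(S_0)$. The code of $\delta$, for one of its two orientations, is obtained from the steps of $W$ by a local rule.
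\end{lemma}

\begin{proof}
Orient $\delta$ with black on its left. It turns counterclockwise around a black vertex $v$, crossing sides that lead to white vertices, until it enters a tile with a second black vertex $w$. It then turns around $w$, starting with the side that follows $[w,v]$. So between two moves $d$ and $d'$ from one black vertex to the next, $\delta$ crosses the sides strictly between $-d$ and $d'$ in \eqref{eq:order}, and there is at least one such side.

It remains to check that $[v,w]$ is an edge of $G(S_0)$. Write it as $[u,u+e_i]$. If $h(u)+l_i\geq1$, the third vertex $u+e_i+e_j$ of the tile has height $h(u)+l_i+l_j-1<h(u)$. This is impossible, because that vertex is white. Hence $h(u)+l_i=h(u+e_i)<\tau$.
\end{proof}

\section{Contraction of edges and the Rauzy gasket.}\label{sec:contr}

\subsection{One contraction.}

\begin{definition}[\textbf{\emph{Contraction}}]
A system $S$ is \emph{contractible} if $l_i>0$ and $l_i+l_j>\tau$ for all $i\ne j$. Choose an index with the smallest $l_i$, called the \emph{pivot}. If the pivot is $1$, put
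\[
S'=(e_1,\ e_2-e_1,\ e_3-e_1;\ \ l_1,\ l_2-l_1,\ l_3-l_1;\ \ \tau-l_1).
\]
The other cases are obtained by cyclic relabelling.
\end{definition}

\begin{lemma}\label{lem:contr}
Let $S$ be contractible with pivot $1$, and let $K$ be a component of $G(S)$ that is not an isolated vertex.
\begin{itemize}
\item[1.] As a set of vertices, $K=K'+\{0,e_1\}$ for a component $K'$ of $G(S')$.
\item[2.] The steps of an open boundary walk in $K$ are obtained by a local rule from those of an open boundary walk in $K'$.
\end{itemize}
\end{lemma}

\begin{proof}
Call a vertex $v$ of $G(S)$ \emph{low} if $h(v)<\tau-l_1$, and \emph{high} otherwise. The low vertices are those of $G(S')$, and they are the ones where $+1$ is available. Since $l_1$ is smallest, a high vertex $v$ has no positive step, and it is either isolated or joined to the low vertex $v-e_1$. Call these edges $[v-e_1,v]$ \emph{special}. They are pairwise disjoint. Contract each of them to its low end.

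The other edges of type $1$ are exactly the edges of type $1$ of $G(S')$. An edge of type $j\neq1$ starts at a low vertex $v$ and ends at a high one, because $l_j>\tau-l_1$. It therefore becomes an edge from $v$ to $v+e_j-e_1$. Its condition of existence, $h(v)+l_j<\tau$, is the same as $h(v)+(l_j-l_1)<\tau-l_1$. So the contraction turns $G(S)$, without its isolated vertices, into $G(S')$. The component $K$ becomes the set $K'$ of its low vertices, and 1 follows.

A low vertex of $G(S)$ has no step $-2$ or $-3$, and a high one has only negative steps. Hence a boundary walk going round a special edge tries the steps in the cyclic order
\[
\underbrace{+2,\ -1,\ +3}_{\text{low end}},\quad\text{go up},\quad
\underbrace{-2,\ -3}_{\text{high end}},\quad\text{go down}.
\]
This is \eqref{eq:order} without $+1$, a step that is unavailable at the contracted vertex in $G(S')$. At the other low vertices nothing changes. So deleting the special edges from an open boundary walk of $G(S)$ leaves an open boundary walk of $G(S')$.

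Finally, what was deleted between two consecutive steps $d,d'$ of the new walk depends only on $(d,d')$. If $-d$ or $d'$ is $+1$, the vertex between them is not a contracted one, and nothing was deleted. Otherwise, run through \eqref{eq:order} from $-d$ to $d'$. Insert $+1$ on passing from $+3$ to $-2$, and $-1$ on passing from $-3$ to $+2$. At a contracted vertex this is correct by the display. At any other vertex $+1$ is available and $-2,-3$ are not, so the run stays within $+2,-1,+3$ and correctly inserts nothing.
\end{proof}

\subsection{When do the contractions go on forever?}

Put $S_{k+1}=S_k'$ as long as $S_k$ is contractible. Let $u_k$ and $\lambda_k$ be the vector and the length of the pivot of $S_k$, and let $\tau_k=\tau-\sum_{j<k}\lambda_j$. Starting from a component $K=K_0$ of $G(S_0)$, Lemma~\ref{lem:contr} gives components $K_k$ of $G(S_k)$ with
\begin{equation}\label{eq:sum}
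K=K_k+\{0,u_0\}+\dots+\{0,u_{k-1}\},\qquad
h\Big(v+\sum_{j\in J}u_j\Big)=h(v)+\sum_{j\in J}\lambda_j
\end{equation}
for $v\in K_k$ and $J\subset\{0,\dots,k-1\}$. This holds as long as no isolated vertex has been reached, in particular whenever $K$ is infinite.

To any system attach $\kappa=l_1+l_2+l_3-2\tau$ and $x_i=l_j+l_m-l_i$, where $\{i,j,m\}=\{1,2,3\}$. Then
\begin{equation}\label{eq:x}
2l_i=x_j+x_m,\qquad 2(l_j+l_m-\tau)=x_i+\kappa .
\end{equation}
For $S_0$ we have $\kappa=1-2\tau$ and $x_i=1-2l_i$. A contraction preserves $\kappa$. It subtracts from the largest $x_i$ the sum of the other two, which it leaves unchanged. This is the operation that defines the gasket.

\begin{lemma}\label{lem:gasket}
Let $h$ be any height function and let $0<\tau\le\frac12$.
\begin{itemize}
\item[1.] If $\Delta\in\RR$, then every $S_k$ is contractible.
\item[2.] If every $S_k$ is contractible and $G(S_0)$ has an infinite component, then $\tau=\frac12$, $\Delta\in\RR$, and each index is the pivot infinitely often.
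\end{itemize}
\end{lemma}

\begin{proof}
If $\Delta\in\RR$, the $x_i$ stay positive. Since $\kappa\geq0$, part 1 follows from \eqref{eq:x}.

In part 2 every $G(S_k)$ is nonempty by \eqref{eq:sum}. So $\tau_k>0$ for all $k$, and $\lambda_k\to0$. Each $l_i$ is nonincreasing in $k$, so it tends to $0$ if $i$ is the pivot infinitely often. This happens for at least two indices, say $1$ and $2$, since $\lambda_k$ is constant while the pivot does not change. The positive number $l_1+l_2-\tau_k$ then tends to $0$. But it changes only when the pivot is $3$, so $3$ is also the pivot infinitely often. Thus $0\le\kappa<l_1+l_2+l_3\to0$, which gives $\kappa=0$ and $\tau=\frac12$. By \eqref{eq:x} the $x_i$ are positive at every stage, so $\Delta\in\RR$.
\end{proof}

\section{The behaviour of trajectories.}\label{sec:orbits}

\subsection{Closed trajectories.}

A \emph{cluster} is a maximal set of vertices of one colour that is connected by sides of the tiling. The inner vertices along a closed trajectory belong to one cluster. This cluster is finite, since the trajectory crosses none of its sides.

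\begin{proposition}\label{prop:closed}
A closed trajectory $\delta$ has period $4n+2$ with $n\geq1$, and it is stable under small perturbations.
\end{proposition}

\begin{proof}
Name the colours so that the finite cluster $K$ just described is black. Let $v_-$ and $v_+$ be vertices of $K$ of least and greatest height. The point reflection $\rho(v)=v_-+v_+-v$ preserves the tiling and exchanges the translates of $\Delta$ with those of $-\Delta$. For $v\in K$,
\[
h(\rho v)=h(v_-)+h(v_+)-h(v)\in[h(v_-),h(v_+)].
\]
So $\rho K$ is black and connected, and it contains $v_-$. Hence $\rho K=K$.

In each tile with vertices both in and out of $K$, join the midpoints of the two sides leaving $K$. This produces disjoint simple closed polygons, which $\rho$ permutes. One of them, $\Gamma$, crosses the same sides as $\delta$ and so surrounds $K$. The polygon $\rho\Gamma$ also surrounds $K$ and encloses the same area. It cannot be disjoint from $\Gamma$, so $\rho\Gamma=\Gamma$.

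Since $\rho$ preserves orientation, it acts on the cyclic sequence of the $N$ tiles crossed by $\delta$ as a shift of order two, that is, by $N/2$. The two kinds of tiles alternate in this sequence and $\rho$ exchanges them. Therefore $N/2$ is odd. Also $N\neq2$, because two tiles share at most one side.

A small change of $\Delta$ and of the initial segment changes $\tau$, and the heights of the vertices of these $N$ tiles, only slightly. None of these heights is $0$ or $\tau$, so the colours persist. By Lemma~\ref{lem:fold} the new trajectory follows the same cycle of tiles and closes up.
\end{proof}

\subsection{Drift-periodic and linearly escaping trajectories.}

Say that a word has \emph{Sturmian type} if it equals $\cdots\omega_{z_{-1}}\omega_{z_0}\omega_{z_1}\cdots$, where $z\in\{0,1\}^{\Z}$ is Sturmian and $\omega_0,\omega_1$ are finite words with the same first letter. In such a word every block $\omega_{z_j}$ is followed by the same letter. Hence local rules preserve Sturmian type.

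\begin{proposition}\label{prop:linear}
Suppose that $\delta$ is not closed and $(\delta,\Delta)\notin\CC\times\RR$. Then $\Delta\notin\RR$. If $\delta$ is not drift-periodic, it lies in a strip, and its code is an aperiodic concatenation of two finite words in Sturmian order.
\end{proposition}

\begin{proof}
Name the colours so that $\tau\le\frac12$. Let $W$ be the walk of Lemma~\ref{lem:walk}, and let $K$ be the infinite component of $G(S_0)$ that contains it. By Lemma~\ref{lem:gasket}, some $S_k$ is not contractible, and $\Delta\notin\RR$.

From now on $e_i$ and $l_i$ refer to $S_k$, labelled cyclically so that $l_3$ is largest. Either $l_1+l_2\le\tau_k$ or $l_1l_2=0$. In both cases $\kappa\ge0$ gives $l_3\geq\tau_k$, so $G(S_k)$ has no edges of type $3$. Fix $v\in K_k$. Every vertex of $K_k$ is then of the form $v+pe_1+qe_2$, with height $h(v)+pl_1+ql_2\in[0,\tau_k)$.

If $l_1,l_2$ are dependent over $\Q$, then $h$ takes finitely many values on $K_k$, and so on $K$ by \eqref{eq:sum}. In that case $\delta$ is drift-periodic by Lemma~\ref{lem:fold}. Assume therefore that they are independent, so that $l_1+l_2\le\tau_k$. As $pl_1+ql_2$ is bounded, $K_k$ lies in a strip. By \eqref{eq:sum}, so do $K$ and $\delta$.

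By Lemmas~\ref{lem:walk} and~\ref{lem:contr}, the code of $\delta$ comes by $k+1$ local rules from an open boundary walk $W_k$ of $G(S_k)$. We show that the steps of $W_k$ have Sturmian type. The cyclic order is now $+1,+2,-1,-2$. Measuring heights downwards from $\tau_k$ if necessary, we may assume that $W_k$ contains a step $+1$ or $-2$. (This reverses all signs and changes which ends of the intervals below are included.)

A step $+1$ from a height at least $l_2$, or a step $-2$ from a height at least $l_1+l_2$, belongs to a closed boundary walk $+1,-2,-1,+2$. So the step in $W_k$ belongs instead to a walk that takes
\[
\text{the step $+1$ at heights in }[0,l_2),\qquad
\text{the step $-2$ at heights in }[l_2,l_1+l_2).
\]
This is a boundary walk. Indeed, it takes $-2$ whenever possible and $+1$ otherwise, and $-1$ is never available just after its steps $-2$. So it is $W_k$. Its heights follow an irrational rotation of $[0,l_1+l_2)$. The first return map to the longer of the two intervals is again an irrational rotation. Its two pieces have itineraries $d$ and $dd'$, where $d$ is the step of the longer interval and $d'$ the other one. Hence the steps of $W_k$ have Sturmian type, and so does the code of $\delta$. Reversing the orientation of $\delta$ only reverses the two words and the Sturmian sequence.

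Finally, if the code is periodic, the set of crossed tiles is invariant under some $t\in\Lambda\setminus\{0\}$, with finitely many orbits. For a black $w$ along $\delta$, all of $w+\Z t$ is then black, so $\phi(t)$ is rational. Thus $\delta$ is drift-periodic by Lemma~\ref{lem:fold}.
\end{proof}

\subsection{Non-linear escape on the whole gasket.}\label{ss:nonlinear}

\begin{proposition}\label{prop:nonlinear}
If $(\delta,\Delta)\in\CC\times\RR$, then $\Delta$ is acute and $\delta$ lies in no strip.
\end{proposition}

\begin{proof}
The triangle is acute because $x_i=1-2l_i>0$. Here $\tau=\frac12$, so either colour may be called black, and every $S_k$ is contractible.

\emph{The trajectory is not closed.} Since $\kappa=0$, at stage $k$ we have $2(\tau_k-l_i)=x_i>0$ for all $i$. The pivot length $\lambda_k$ is one of the lengths of $S_{k+1}$, so $\lambda_k<\tau_{k+1}$, that is, $2\lambda_k<\tau_k$. Hence $G(S_k)$ has no isolated vertex, and \eqref{eq:sum} holds for every component $K$ and every $k$. It shows that $K$ contains at least $k+1$ different heights. So there is no finite cluster, and $\delta$ is not closed.

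Suppose now that a nonzero linear form $g$ satisfies $|g|\le D$ on all tiles crossed by $\delta$. The curve $\delta$ cuts the plane into two parts, one of which contains the half-plane $g<-D$. Name the colours so that the black vertices along $\delta$ are in the other part. Let $W$ be their walk and $K$ its component in $G(S_0)$. Since $\delta$ crosses no edge of $K$,
\begin{equation}\label{eq:half}
g\geq-D\ \text{ on }K,\qquad g\le D\ \text{ on }W.
\end{equation}

\emph{The series $\sum|g(u_j)|$ converges.} The heights on $W$ come arbitrarily close to both $0$ and $\frac12$. Otherwise, after subtracting a constant from $h$, the walk $W$ would lie in the graph defined by some $\tau<\frac12$, contrary to Lemma~\ref{lem:gasket}. Fix $k$, put $\varepsilon=\min_{j<k}\lambda_j$, and take $v,w\in W$ with $h(v)<\varepsilon$ and $h(w)>\frac12-\varepsilon$. When $v$ and $w$ are written as in \eqref{eq:sum}, these heights force $v$ to use none of the $u_j$ and $w$ to use all of them. Hence, for every $J\subset\{0,\dots,k-1\}$,
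\[
v+\sum_{j\in J}u_j\in K\qquad\text{and}\qquad w-\sum_{j\in J}u_j\in K .
\]
By \eqref{eq:half}, $\big|\sum_{j\in J}g(u_j)\big|\le2D$. As $k$ and $J$ are arbitrary, $\sum_j|g(u_j)|\le4D$.

\emph{The contradiction.} Let $y_i=g(e_i)$, where $e_1,e_2,e_3$ are the vectors of $S_k$. The contraction of $S_k$ changes $y_i$ by $0$ or $-g(u_k)$, so $y_i$ converges as $k\to\infty$. By Lemma~\ref{lem:gasket}, $y_i=g(u_k)$ for infinitely many $k$, so the limit is $0$. Now consider
\[
Q(y)=2(y_1^2+y_2^2+y_3^2)-(y_1+y_2+y_3)^2 .
\]
It is positive for $k=0$, where $y\neq0$ and $y_1+y_2+y_3=0$. It never decreases, because it is symmetric and
\[
Q(y_1,\,y_2-y_1,\,y_3-y_1)=Q(y_1,y_2,y_3)+4y_1^2 .
\]
So $y$ cannot tend to $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The four types of trajectory exclude one another, and the first three lie in strips. If $(\delta,\Delta)\in\CC\times\RR$, Proposition~\ref{prop:nonlinear} gives case 4. Otherwise, a closed $\delta$ falls under case 1 by Proposition~\ref{prop:closed}. A non-closed one falls under case 2 or 3 by Proposition~\ref{prop:linear} and part 3 of Lemma~\ref{lem:fold}.
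\end{proof}

\section{Perspectives and an open question.}\label{sec:persp}

\subsection{Trees.}

We did not use the theorem of \cite{PR} that the cluster $K$ inside a closed trajectory spans a tree, but the contraction reproves it. Call $K$ black, allowing $\tau>\frac12$. If $S_k$ is not contractible, then $l_i=0$ or $l_i+l_j\le\tau_k$ for some $i\neq j$. From any vertex one can then walk forever using only the steps $+i$ and $-j$. Such a walk never closes, because the three vectors $(e_i,l_i)\in\R^3$ are linearly independent at every stage. So a system whose graph has a finite component is contractible.

In particular $S_0$ is contractible. Every side $[v,v+e_i]$ with black ends is then an edge of $G(S_0)$, since otherwise $l_j+l_m=1-l_i\le h(v)<\tau$. Thus $K$ is a finite component of $G(S_0)$, and the contractions continue until it is reduced to an isolated vertex. Hence it is a tree.

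\subsection{Cyclic quadrilaterals.}

Periodic tilings by a cyclic quadrilateral also fold into a disc \cite{PR}, so their vertices can be coloured in the same way. However, the vertices then form two translation classes. The reflection that exchanges two given vertices need not preserve the tiling, so the proof of Proposition~\ref{prop:closed} does not carry over as it stands.

\begin{problem}
Find versions of the reflection argument and of formula \eqref{eq:sum} for cyclic quadrilateral tilings.
\end{problem}

\end{document}
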